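\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\eps{\varepsilon}\def\om{\omega}\def\ph{\varphi}
\def\R{\mathbb{R}}\def\W{\mathbb{W}}\def\E{\mathbb{E}}
\def\PP{\mathcal{P}}\def\EE{\mathcal{E}}\def\QQ{\mathcal{Q}}
\def\bA{\mathbf{A}}\def\bH{\mathbf{H}}
\def\Scal{\mathrm{Scal}}\def\Ric{\mathrm{Ric}}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}

\title{Hardy's Inequality and the Pinning of Brownian Motion to Nonsmooth Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a closed submanifold of a Riemannian manifold $M$. For smooth $L$, Smolyanov, v.~Weizs\"acker and Wittich showed that Brownian motion on $M$, conditioned to lie on $L$ at the times of a fine partition, approaches a law with an explicit curvature density relative to Brownian motion on $L$. We find the regularity threshold for this theorem. Let $L$ be of class $C^1$, and let $\beta\in[0,\infty]$ be the form bound of $\frac14|A|^2$ relative to $-\Delta_L$, where $A$ is the weak second fundamental form. If $\beta<1$, the theorem holds for every starting point from which the time integral of $|A|^2$ has finite mean. It fails if $\beta>1$, and it can fail if $\beta=1$. In particular it holds for all starting points if $A\in L^p$ with $p\ge2$ and $p>\dim L$.
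\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the main theorem of \cite{SWW}. Let $L\subset M$ be a closed connected $C^1$ submanifold with volume measure $\sigma$, and let $l=\dim L<m=\dim M$. Restricting the heat kernel of $M$ to $L$ gives the kernel $q_t=(2\pi t)^{(m-l)/2}p^M_t$ and an integral operator $S_t$ on $L$. For a partition $\PP=\{0=t_0<\dots<t_n=1\}$ with steps $\Delta_i=t_i-t_{i-1}$ and mesh $|\PP|$, put
\[
\mu^x_\PP=\lim_{\eps\to0}\W^x_M\big(\,\cdot\mid d_M(\om(t_i),L)<\eps,\ t_i\in\PP\big),
\qquad Z_\PP(x)=S_{\Delta_1}\cdots S_{\Delta_n}1(x).
\]
Here $x\in L$, $\W^x_M$ is Wiener measure, and $Z_\PP(x)$ is the rescaled probability of the conditioning event. The construction is recalled in Section~\ref{pin}.

For smooth $L$ it is proved in \cite{SWW} that $Z_\PP(x)$ and $\mu^x_\PP$ converge as $|\PP|\to0$. The limit law has a Feynman--Kac density with respect to the Wiener measure $\W^x_L$, with potential
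\begin{equation}\label{D}
D=\tfrac14|A|^2-\tfrac18|\tau|^2-\tfrac16\overline R_{M/L}
+\tfrac1{12}\big(\overline{\Ric}_{M/L}+\Scal_M\big).
\end{equation}
Here $A$ is the second fundamental form and $\tau=\tr A$, while
$\overline R_{M/L}=\sum_{a,b}\langle R^M(e_a,e_b)e_b,e_a\rangle$ and
$\overline{\Ric}_{M/L}=\sum_a\Ric^M(e_a,e_a)$ for an orthonormal basis $(e_a)$ of $TL$.\footnote{By the Gauss equation,
$D=-\frac14\Scal_L+\frac18|\tau|^2+\frac1{12}(\overline R_{M/L}+\overline{\Ric}_{M/L}+\Scal_M)$. This agrees with the short time expansion in Section 5.5 of \cite{SWW}. Theorem~1 of the arXiv text prints the exponent with the opposite sign. We derive (\ref{D}) afresh.}

The measures $\mu^x_\PP$ need only one derivative of $L$. The potential (\ref{D}) is integrable as soon as $L$ is \emph{of class $W^{2,2}$}, that is, locally the graph of a function in $C^1\cap W^{2,2}$. The proof in \cite{SWW} uses much more: Taylor expansions of higher order, and Chernoff's theorem on $C(L)$ with the bound $\|S_t\|=1+O(t)$. This bound is false when $D$ is unbounded above.

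We show that the deciding quantity is a Hardy constant. If $L$ is of class $W^{2,2}$, let $\beta(L)\in[0,\infty]$ be the infimum of all $b$ for which there is a $C$ with
\begin{equation}\label{hardy}
\tfrac14\int|A|^2\ph^2\,d\sigma\le b\int|\nabla\ph|^2\,d\sigma+C\int\ph^2\,d\sigma,
\qquad\ph\in C^1(L).
\end{equation}
Otherwise let $\beta(L)=\infty$. In the first case call $x\in L$ \emph{admissible} if $\int_0^1|A|^2(\om(s))\,ds$ has finite mean under $\W^x_L$. Almost every point is admissible, by Fubini's theorem.

In Section~\ref{gauss} we compare $q_t$ with the heat kernel of $L$, and we compute the quadratic form of $S_t$ using first derivatives of $L$ only. Section~\ref{stab} turns (\ref{hardy}) into a bound for products, first in $L^2$ and then at a fixed starting point. In Section~\ref{limit} we deduce the main results.

\begin{Theorem}\label{T1}
Let $\beta(L)<1$ and let $x$ be admissible. Then
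$Z(x)=\int e^{\int_0^1D(\om(s))ds}\,\W^x_L(d\om)$ is finite. For every sequence of partitions with $|\PP|\to0$ we have $Z_\PP(x)\to Z(x)$ and
\[
\mu^x_\PP\longrightarrow\mu^x_L\quad\text{weakly over }C_M[0,1],\qquad
\frac{d\mu^x_L}{d\W^x_L}(\om)=\frac{e^{\int_0^1D(\om(s))ds}}{Z(x)} .
\]
Moreover, the total variation distance between the laws of $\om|_\PP$ under $\mu^x_\PP$ and under $\mu^x_L$ tends to $0$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\beta(L)>1$.
\begin{itemize}
\item[(i)] If $L$ is of class $W^{2,2}$, then $Z(x)=\infty$ for every admissible $x$. As $|\PP|\to0$, $Z_\PP(x)\to\infty$ and the laws of $\om|_\PP$ under $\mu^x_\PP$ and $\W^x_L$ become asymptotically singular.
\item[(ii)] If $L$ is not of class $W^{2,2}$, then $\int Z_\PP\,d\sigma\to\infty$ along the uniform partitions.
\end{itemize}
There are also submanifolds with $\beta(L)=1$ for which the conclusion of (i) holds.
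\end{Theorem}

\begin{Corollary}\label{Cor}
Let $L$ be of class $W^{2,2}$. If $A\in L^p$ for some $p>l$, the conclusion of Theorem~\ref{T1} holds for every $x\in L$. If $l\ge3$ and $A\in L^l$, it holds for every admissible $x$.
\end{Corollary}

These exponents are optimal (Section~\ref{ex}). The corollary covers all $C^{1,1}$ submanifolds, and all $C^1$ curves with square integrable curvature.

\medskip\noindent{\bf Remark.}
The related convergence theorems known to us concern smooth $L$. For $M=\R^m$, the opposite order of the two limits is treated in \cite{SSWW} and the joint limit in \cite{Sid}. The opposite order for general $M$ is due to Nobis and Wittich \cite{NW,W}. Higher order expansions of $S_t$ are given in \cite{LL}. For the different problem of Dirichlet operators in thin tubes around curves, Krej\v ci\v r\'ik and \v Sediv\'akov\'a \cite{KS} allow nonsmooth bounded curvature.

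Several ideas below are borrowed. Identity (\ref{huisken}) is the computation behind Huisken's monotonicity formula \cite{Hu}. Section~\ref{stab} uses Davies' exponential weights \cite{Dav} and De Giorgi's truncation. Its conclusion is analogous to the pointwise bounds of Frazier, Nazarov and Verbitsky \cite{FNV} for potentials with form bound below one. The role of the Hardy constant for the heat equation was found by Baras and Goldstein \cite{BG}, and Lemma~\ref{FK}(b) is an argument of Cabr\'e and Martel \cite{CM}.

\section{The Pinning Construction}\label{pin}

\noindent{\bf General Assumption.} $M$ is a connected smooth Riemannian manifold without boundary, and $p^M_t$ is the minimal heat kernel of $\frac12\Delta_M$. The $C^1$ submanifold $L$ is embedded, compact, connected and without boundary, with $1\le l<m$.

\medskip
By Nash's theorem we regard $M$ as isometrically embedded in some $\R^d$. Let $B$ be its second fundamental form and $B_L$ the restriction of $B$ to $TL$. If $L$ is of class $W^{2,2}$, its second fundamental form in $\R^d$ is the orthogonal sum $\bA=A+B_L$. We then put $\bH=\tr\bA$ and $V=1+|\bA|^2$.

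For each $\delta\in(0,1]$ we can cover $L$ by finitely many \emph{$\delta$-charts}. These are open pieces of $L$ which, after a rigid motion, are the graph over a ball of some $f\in C^1_c(\R^l,\R^{d-l})$ with $|\nabla f|\le\delta$. To obtain $f$, cut off the function which represents $L$ over a tangent plane. In the $W^{2,2}$ case, $|\nabla^2f|^2\le CV$ on the support of $f$, and on the chart
\begin{equation}\label{chart}
\big||\bA|^2-|\nabla^2f|^2\big|+\big||\bH|^2-|\Delta f|^2\big|\le C\delta|\nabla^2f|^2 .
\end{equation}

\subsection{Heat Kernels}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to real $L^2(\sigma)$. Brownian motion on $L$ is the diffusion with Dirichlet form $\EE(\ph)=\frac12\int|\nabla\ph|^2d\sigma$. Let $P_t$ be its semigroup and $p_t$ its kernel. We write $\E^x$ for the integral with respect to $\W^x_L$, and $\E^\sigma=\int\sigma(dx)\,\E^x$. We use three standard facts: see \cite{SC} for the first and \cite{Hsu,Hsu2} for the others.
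\begin{itemize}
\item[(H1)] The kernel $p_t$ is continuous, and on bounded time intervals
\[
ct^{-l/2}e^{-C|y-z|^2/t}\le p_t(y,z)\le Ct^{-l/2}e^{-c|y-z|^2/t}.
\]
\item[(H2)] Let $p^{y,\eps}_t$ be the Dirichlet heat kernel of the ball $B_M(y,\eps)$, extended by zero. Then $(p^M_t-p^{y,\eps}_t)(y,z)\le C_\eps e^{-c_\eps/t}$ for $y,z\in L$ and $t\le1$.
\item[(H3)] Uniformly for $y\in L$, $t\le1$ and $z=\exp^M_y\xi$ with $\xi$ small,
\[
p^M_t(y,z)=\frac{e^{-|\xi|^2/2t}}{(2\pi t)^{m/2}}
\Big(1+\frac{\Ric^M(\xi,\xi)+t\,\Scal_M(y)}{12}+O(t^{3/2}+|\xi|^3)\Big).
\]
\end{itemize}

\noindent{\bf Notation.} The symbol $G_t$ stands for a kernel $Ct^{-l/2}e^{-c|y-z|^2/t}$ on $L$, and for its integral operator. \emph{The constants may change at each occurrence}, but they do not depend on times, points or partitions. The same convention applies to
\[
\kappa_t=\int_0^tG_vV\,dv,\qquad e_t=C\min(1,\kappa_t),\qquad
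\Theta_t(y,z)=G_t(y,z)\big(e_t(y)+e_t(z)\big).
\]
Inequalities between kernels are meant for every first and almost every second argument. Time steps lie in $(0,1]$.

By (H1) we have $G_t\le Cp_{at}$ for some $a\ge1$. Hence $G_sG_t\le G_{s+t}$ for the composition. It follows that $G_t\kappa_t\le tG_tV\le\kappa_t$, and so $G_te_t\le e_t$ and $\Theta_t1\le e_t$. The triangle inequality gives
\begin{equation}\label{3G}
G_t(y,z)G_v(z,w)\le G_t(y,w)G_v(z,w)\qquad(v\le t).
\end{equation}
We also put $\Phi_t(y,z)=(2\pi t)^{-l/2}e^{-|y-z|^2/2t}$, and $\gamma_t$ denotes the centred Gaussian density of variance $t$ on $\R^l$.

\begin{Lemma}\label{amb}
We have $|q_t-\Phi_t|\le tG_t$. As $t\to0$, boundedly and pointwise,
\[
\frac1t\int(q_t-\Phi_t)(\cdot,z)\,\sigma(dz)\to
\tfrac1{12}\big(\overline{\Ric}_{M/L}+\Scal_M\big)-\tfrac1{12}|B_L|^2-\tfrac1{24}|\tr B_L|^2 .
\]
\end{Lemma}

\begin{proof}
Away from the diagonal both kernels are $O(e^{-c/t})$, by (H2). Near it, $|y-z|^2=|\xi|^2-\frac1{12}|B(\xi,\xi)|^2+O(|\xi|^5)$; this is the expansion of \cite[Section 5.4]{SWW} for the smooth embedding $M\subset\R^d$. By (H3),
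\[
q_t=\Phi_t\Big(1+\frac{\Ric^M(\xi,\xi)+t\,\Scal_M}{12}-\frac{|B(\xi,\xi)|^2}{24t}\Big)+O(t^{3/2})G_t .
\]
Since $L$ is $C^1$, the distribution of $\xi/\sqrt t$ under $\Phi_t(y,z)\sigma(dz)$ converges with all moments to that of a standard Gaussian vector $\zeta$ in $T_yL$. It remains to use Wick's formula for symmetric bilinear maps $T$,
\begin{equation}\label{wick}
\E|T(\zeta,\zeta)|^2=2|T|^2+|\tr T|^2 .\qedhere
\end{equation}
\end{proof}

\subsection{The Conditional Law}

Locally $L\subset M$ can be flattened by $C^1$ maps with bi-Lipschitz constant arbitrarily close to $1$. So the volume measure of the $\eps$-neighbourhood of $L$, divided by $\eps^{m-l}$, converges weakly to a multiple of $\sigma$. The kernel $p^M_t$ and the laws of Brownian bridges depend continuously on the end points. Therefore $\mu^x_\PP$ exists and has the same description as in the smooth case. Put
\[
R_\PP(\om)=\prod_{i=1}^n\frac{q_{\Delta_i}}{p_{\Delta_i}}\big(\om(t_{i-1}),\om(t_i)\big),
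\qquad\text{so that}\qquad Z_\PP(x)=\E^xR_\PP .
\]
To sample from $\mu^x_\PP$, draw a path from $R_\PP\W^x_L/Z_\PP(x)$, keep its values on $\PP$, and join them by independent Brownian bridges in $M$.

\section{Gaussian Integrals}\label{gauss}

\subsection{Comparison with the Heat Kernel of the Submanifold}

In this subsection $L$ is of class $W^{2,2}$. Let $\Pi_z$ be the orthogonal projection of $\R^d$ onto $(T_zL)^\perp$.

\begin{Lemma}\label{taylor}
For $y,z\in L$, $r=|y-z|$ and $u\le1$,
\[
\frac{|\Pi_z(y-z)|^2}{u^2}\le e^{r^2/4u}\int_0^u\Big(\frac{\sqrt v}{u^{3/2}}G_vV(y)+\frac1{\sqrt{uv}}G_vV(z)\Big)dv .
\]
\end{Lemma}

\begin{proof}
For $r$ bounded below this follows from $V\ge1$. So let $y,z$ lie in one chart, and identify them with their coordinates. Then $|\Pi_z(y-z)|\le|f(y)-f(z)-\nabla f(z)(y-z)|$. Put $U=|\nabla^2f|$ and write
\[
f=\gamma_u*f-\tfrac12\int_0^u\gamma_v*\Delta f\,dv ,
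\]
where the improper integral converges in $C^1$. Apply Taylor's formula to the first term, and use $|\nabla\gamma_v|\le Cv^{-1/2}\gamma_{2v}$ in the second. Up to a constant, this bounds $|\Pi_z(y-z)|$ by
\[
r^2\sup_{[y,z]}\gamma_u*U+\int_0^u\gamma_v*U(y)\,dv+(r+\sqrt u)\int_0^uv^{-1/2}\gamma_{2v}*U(z)\,dv .
\]
We square, and apply Cauchy--Schwarz for the measure $v^{-1/2}dv$ and Jensen's inequality. On the segment, $\gamma_u*U^2\le Ce^{r^2/16u}\gamma_{9u}*U^2(z)$. The claim follows from $\gamma_v*U^2\le G_vV$ and $G_uV\le\int_{u/2}^u(uv)^{-1/2}G_vV\,dv$.
\end{proof}

\begin{Proposition}\label{compare}
We have $|q_t-p_t|\le\Theta_t$, and $(S_t1-1)/t\to D$ in $L^1(\sigma)$ as $t\to0$.
\end{Proposition}

\begin{proof}
1. For $h\in C^2(\R^d)$, the restriction $h|_L$ lies in the $L^2$-domain of $\Delta_L$, and $\Delta_Lh=\tr_{TL}\nabla^2h+\bH\cdot\nabla h$. Indeed, the weak form of this identity follows from the smooth case by mollifying $f$ in each chart. In the variable $z$ we obtain
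\begin{equation}\label{huisken}
(\partial_u-\tfrac12\Delta_L)\Phi_u=W_u\Phi_u,\qquad
W_u(z,y)=\frac{|\Pi_z(y-z)|^2}{2u^2}-\frac{\bH(z)\cdot\Pi_z(y-z)}{2u}.
\end{equation}
Since $\Phi_u(\cdot,y)\sigma\to\delta_y$ as $u\to0$, Duhamel's formula gives, for every $y$ and almost every $w$,
\[
|\Phi_t-p_t|(w,y)\le\int_0^t\!\!\int G_{t-u}(w,z)\,|W_u\Phi_u|(z,y)\,\sigma(dz)\,du .
\]
Put $h_u=V+\int_0^u(uv)^{-1/2}G_vV\,dv$. By Lemma~\ref{taylor},
\[
|W_u\Phi_u|(z,y)\le G_u(z,y)\Big(h_u(z)+\int_0^u\frac{\sqrt v}{u^{3/2}}G_vV(y)\,dv\Big).
\]
The second summand contributes at most $G_t(w,y)\kappa_t(y)$, because $\int_v^\infty\sqrt v\,u^{-3/2}du=2$. By (\ref{3G}), the first contributes at most
\[
G_t(w,y)\Big(\int_0^{t/2}G_uh_u(y)\,du+\int_{t/2}^tG_{t-u}h_u(w)\,du\Big).
\]
Substitute $u'=\min(u,t-u)\le u$ and note that
\[
\iint_{u'+v\le t}(u'v)^{-1/2}G_{u'+v}V\,du'\,dv=\pi\kappa_t .
\]
Thus $|\Phi_t-p_t|(w,y)\le G_t(w,y)(\kappa_t(w)+\kappa_t(y))$. By Lemma~\ref{amb} and $\kappa_t\ge ct$, the same holds for $q_t$. As also $|q_t-p_t|\le G_t$, and the kernels are symmetric, the first assertion follows.

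2. Integration of (\ref{huisken}) gives
$\Phi_t1(y)-1=\int_0^t\int(W_u\Phi_u)(z,y)\,\sigma(dz)\,du$.
Let $X(a)=(a,f(a))$ parametrize a chart, and let $y=X(a)$ range over a compact part of it. The points $z$ outside the chart contribute $O(e^{-c/u})$ to the inner integral. For $z=X(a+\sqrt u\,\zeta)$,
\[
u^{-1}\Pi_z(y-z)=\Pi_z\int_0^1v\,\nabla^2X(a+v\sqrt u\,\zeta)(\zeta,\zeta)\,dv .
\]
Translations are continuous in $L^2$. So for fixed $\zeta$ this converges in $L^2(da)$ to $\frac12\bA_y(dX\zeta,dX\zeta)$, with norm $O(|\zeta|^2)$. Likewise $\bH(z)\to\bH(y)$ in $L^2(da)$. The density of $\Phi_u(z,y)\sigma(dz)$ with respect to $d\zeta$ is at most $C\gamma_1(\zeta)$. It converges, uniformly in $a$, to the density under which $dX\zeta$ is standard Gaussian. By dominated convergence in $\zeta$ and (\ref{wick}),
\[
\int(W_u\Phi_u)(z,\cdot)\,\sigma(dz)\to\tfrac18\big(2|\bA|^2+|\bH|^2\big)-\tfrac14|\bH|^2\quad\text{in }L^1(\sigma).
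\]
Add the limit in Lemma~\ref{amb} and use the Gauss equation $\overline R_{M/L}=|\tr B_L|^2-|B_L|^2$. The sum is $D$.
\end{proof}

\subsection{The Quadratic Form on a Graph}

The preceding estimates lose constants. The threshold comes from the next computation, which needs no second derivatives. In this subsection $\E$ refers to a standard Gaussian vector $\zeta\in\R^l$, and $\|\cdot\|_2$ to Lebesgue measure. Fix $t$. For a function $h$ on $\R^l$ write $h_u(y)=h(y+u\sqrt t\,\zeta)$, and let $\Var_u$ be the variance for $u$ uniform on $[0,1]$. For $h\in L^2$ and matrix valued $\Gamma\in L^2$ define
\[
\EE^0_t(h)=\tfrac12\E\|h_1-h_0\|_2^2=\int(1-e^{-t|\xi|^2/2})|\hat h|^2d\xi,\qquad
\QQ_t(\Gamma)=\tfrac12\E\int\Var_u(\Gamma_u\zeta)\,dy .
\]
Plancherel's theorem shows that
\begin{equation}\label{incr}
\E\big[(1+|\zeta|^4)\|h_u-h_0\|_2^2\big]\le C\EE^0_t(h)\qquad(0\le u\le1).
\end{equation}

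\begin{Lemma}\label{korn}
$c\,\EE^0_t(\Gamma)\le\QQ_t(\Gamma)\le C\EE^0_t(\Gamma)$, and $\QQ_t(\Gamma)\le\frac t8\|\nabla\Gamma\|_2^2$.
\end{Lemma}

\begin{proof}
With $\lambda(a)=1-a^{-2}\sin^2a$ we have
\[
\QQ_t(\Gamma)=\tfrac12\int\E\big[\lambda(\sqrt t\,\xi\cdot\zeta/2)\,|\hat\Gamma(\xi)\zeta|^2\big]d\xi,
\qquad c\min(a^2,1)\le\lambda(a)\le\min(a^2/3,1).
\]
The upper bounds follow from
$\E[(\xi\cdot\zeta)^2|\hat\Gamma\zeta|^2]=|\xi|^2|\hat\Gamma|^2+2|\hat\Gamma\xi|^2\le3|\xi|^2|\hat\Gamma|^2$.
For the lower bound let $\nu=\xi/|\xi|$. Then $\min(t(\xi\cdot\zeta)^2,1)\ge\min(t|\xi|^2,1)\min((\nu\cdot\zeta)^2,1)$, and the matrix $\E[\min((\nu\cdot\zeta)^2,1)\zeta\zeta^T]$ is positive definite uniformly in $\nu$.
\end{proof}

\begin{Proposition}\label{graph}
Let $f\in C^1(\R^l,\R^{d-l})$, $F=\nabla f$ and $|F|\le\delta\le1$. Let $\sigma$ be the volume measure of the graph of $f$. Then for $\ph\in L^2$,
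\[
\Big|\langle\ph,\Phi_t\ph\rangle-\|\ph\|^2-\QQ_t(F\ph)+\EE^0_t(\ph)\Big|
\le C\delta\big(\EE^0_t(F\ph)+\EE^0_t(\ph)\big),
\]
where $C$ depends only on the dimensions.
\end{Proposition}

\begin{proof}
Put $J(F)=\det(I+F^TF)^{1/2}$, $\bar F=\int_0^1F_u\,du$ and
\[
w=\Phi_t1-1=\E\big[J(F_1)e^{-|\bar F\zeta|^2/2}\big]-1 .
\]
By the symmetry of $\Phi_t$,
\[
\langle\ph,\Phi_t\ph\rangle-\|\ph\|^2=\int J(F)w\ph^2dy-\tfrac12\E\int J(F_0)J(F_1)e^{-|\bar F\zeta|^2/2}(\ph_1-\ph_0)^2dy .
\]
By (\ref{incr}) the subtracted term is $(1+O(\delta^2))\EE^0_t(\ph)$. Let $\Gamma=F\ph$ and $\mathcal N=\EE^0_t(\Gamma)+\EE^0_t(\ph)$. We must show that the first term is $\QQ_t(\Gamma)+O(\delta)\mathcal N$.

1. Fix $y$. The function $g(\zeta)=(\bar F-F_0)\zeta=(f_1-f_0)/\sqrt t-F_0\zeta$ has derivative $\nabla g=F_1-F_0$. For $0\le s\le1$ consider
\[
j(s)=\E\big[J(F_0+s\nabla g)\,e^{-|F_0\zeta+sg|^2/2}\big].
\]
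The weight $J(F_0)e^{-|F_0\zeta|^2/2}$ turns $\zeta$ into a Gaussian vector with covariance $\Sigma=(I+F_0^TF_0)^{-1}$. Hence $j(0)=1$. Also $j'(0)$ is the mean of $\tr(\Sigma F_0^T\nabla g)-\zeta\cdot F_0^Tg$ for that vector, which vanishes by integration by parts.

On matrices of norm at most $\delta$ we have $J=1+O(\delta^2)$, $J'=O(\delta)$ and $J''=I+O(\delta^2)$. Moreover $|F_0\zeta+sg|\le\delta|\zeta|$. Therefore $j''(s)=\E[|\nabla g|^2-|g|^2]+O(\delta^2)\,\Omega$, where
\[
\Omega(y)=\E\Big[(1+|\zeta|^4)\Big(|F_1-F_0|^2+\int_0^1|F_u-F_0|^2du\Big)\Big].
\]
Integration by parts also gives $\E[|\nabla g|^2-|g|^2]=\E[|F_1|^2-|\bar F\zeta|^2]$. Since $w=j(1)-1$ and $\E|F_0\zeta|^2=|F_0|^2$, we arrive at
\begin{equation}\label{three}
\begin{split}
J(F)w={}&\tfrac12\E\Var_u(F_u\zeta)+\tfrac12\E\big[|F_1|^2-|F_0|^2\big]\\
&-\tfrac12\int_0^1\E\big[|F_u\zeta|^2-|F_0\zeta|^2\big]du+O(\delta^2)\,\Omega .
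\end{split}
\end{equation}

2. We integrate (\ref{three}) against $\ph^2$. The identity $\ph_0F_u=\Gamma_u-F_u(\ph_u-\ph_0)$ and (\ref{incr}) give
\begin{equation}\label{prod}
\E\big[(1+|\zeta|^4)\|\ph_0(F_u-F_0)\|_2^2\big]\le C\mathcal N .
\end{equation}
In particular $\int\Omega\ph^2dy\le C\mathcal N$. The same identity and Cauchy--Schwarz show that the first term of (\ref{three}) contributes $\QQ_t(\Gamma)+O(\delta)\mathcal N$. For the third term, the substitution $(y,\zeta)\mapsto(y+u\sqrt t\,\zeta,-\zeta)$ yields
\[
\E\int\big(|F_u\zeta|^2-|F_0\zeta|^2\big)\ph_0^2\,dy
=-\tfrac12\E\int\big(|F_u\zeta|^2-|F_0\zeta|^2\big)(\ph_u^2-\ph_0^2)\,dy .
\]
The last integrand is at most
$C\delta|\zeta|^2\big(|\ph_0||F_u-F_0|+|\ph_u-\ph_0|\big)|\ph_u-\ph_0|$
in absolute value. By (\ref{incr}) and (\ref{prod}) this contributes $O(\delta)\mathcal N$. The second term is estimated by the same substitution with $u=1$.
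\end{proof}

\section{Stability below the Threshold}\label{stab}

Throughout this section $\beta(L)<1$. Our aim is to bound $\E^xR_\PP^\theta$ for some $\theta>1$. We have
\[
\E^xR_\PP^\theta=K_{\Delta_1}\cdots K_{\Delta_n}1(x),\qquad K_t=q_t^\theta\,p_t^{1-\theta}.
\]

\subsection{Operator Bounds}

Let $\EE_t(\ph)=\langle\ph,\ph-P_t\ph\rangle$. For $v\le t\le s$ and $a\ge1$ the spectral theorem gives
\begin{equation}\label{spec}
\EE(P_{av}\ph)\le v^{-1}\EE_t(\ph),\qquad\|\ph-P_s\ph\|^2\le\EE_s(\ph)\le\tfrac st\,\EE_t(\ph).
\end{equation}

\begin{Lemma}\label{eform}
$\int e_t\ph^2d\sigma\le C\big(\EE_t(\ph)+t\|\ph\|^2\big)$ for $\ph\in L^2(\sigma)$.
\end{Lemma}

\begin{proof}
Since $\EE_t(|\ph|)\le\EE_t(\ph)$, we may assume $\ph\ge0$. As $\ph^2\le2\ph P_t\ph+(\ph-P_t\ph)^2$, it suffices to bound $\int\kappa_t\,\ph\,P_t\ph\,d\sigma$. By (\ref{3G}) this is at most
$C\int_0^t\int V\,P_{av}\ph\,P_{at}\ph\,d\sigma\,dv$ for some $a\ge1$. Inequality (\ref{hardy}) extends to $W^{1,2}(L)$. So (\ref{spec}) gives $\int V(P_{av}\ph)^2d\sigma\le Cv^{-1}(\EE_t(\ph)+t\|\ph\|^2)$ for $v\le t$. Conclude by Cauchy--Schwarz and $\int_0^t(tv)^{-1/2}dv=2$.
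\end{proof}

\begin{Proposition}\label{Sform}
$\langle\ph,S_t\ph\rangle\le(1+Ct)\|\ph\|^2-c\,\EE_t(\ph)$ for some $c>0$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{amb} we may replace $S_t$ by $\Phi_t$. Take a $C^1$ partition $\sum\chi_j^2=1$ subordinate to $\delta$-charts. For $T=\Phi_t$ or $T=p_t$,
\[
\langle\ph,T\ph\rangle-\sum_j\langle\chi_j\ph,T\chi_j\ph\rangle
=\tfrac12\iint T(y,z)\ph(y)\ph(z)\sum_j(\chi_j(y)-\chi_j(z))^2 ,
\]
which is $O(t)\|\ph\|^2$. So we may assume that $\ph$ is supported in a fixed compact subset of a $\delta$-chart. Then $\EE_t(\ph)\le C\EE^0_t(\ph)+Ct\|\ph\|^2$ by (H1).

Let $0\le\chi\le1$ be smooth, supported in the chart and equal to $1$ on that subset. Put $\psi=\chi\cdot(\gamma_t*\ph)$. By Plancherel's theorem,
\[
\|\ph-\psi\|_2\le\EE^0_t(\ph)^{1/2},\qquad
\sqrt{t/2}\,\|\nabla\psi\|_2\le\EE^0_t(\ph)^{1/2}+C_\delta\sqrt t\,\|\ph\| .
\]
Fix $b\in(\beta(L),1)$. By (\ref{hardy}) and (\ref{chart}),
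$\|\nabla(F\psi)\|_2\le(2\sqrt b+C\delta)\|\nabla\psi\|_2+C\|\psi\|_2$.
Since $\QQ_t^{1/2}$ is a seminorm, Lemma~\ref{korn} gives
\[
\QQ_t(F\ph)^{1/2}\le\sqrt{t/8}\,\|\nabla(F\psi)\|_2+C\delta\|\ph-\psi\|_2
\le(\sqrt b+C\delta)\EE^0_t(\ph)^{1/2}+C_\delta\sqrt t\,\|\ph\| .
\]
Proposition~\ref{graph} and $\EE^0_t(F\ph)\le C\QQ_t(F\ph)$ now yield
\[
\langle\ph,\Phi_t\ph\rangle-\|\ph\|^2\le-(1-b-C\delta)\EE^0_t(\ph)+C_\delta t\|\ph\|^2 ,
\]
with $C$ independent of $\delta$. Choose $\delta$ small.
\end{proof}

\begin{Proposition}\label{Kform}
There is $\theta>1$ such that $K_t\le G_t$, $|K_t-p_t|\le\Theta_t$ and the following holds. If $r$ is $1$-Lipschitz for the Euclidean distance and $t\le s\le1$, then $\tilde K=e^{-r/\sqrt s}K_t\,e^{r/\sqrt s}$ satisfies $\tilde K\le G_t$ and
\[
\|\tilde K\ph\|^2\le(1+Ct/s)\|\ph\|^2-c\,\EE_t(\ph).
\]
In particular $\|K_t\|\le1+Ct$ on $L^2(\sigma)$.
\end{Proposition}

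\begin{proof}
By (H1), $a=q_t/p_t\le e^\Lambda$ with $\Lambda=C(1+|y-z|^2/t)$. We have $a|\log a|\le|a-1|(1+\Lambda)$, and hence
\[
|a^\theta-a|\le(\theta-1)|a-1|(1+\Lambda)e^{(\theta-1)\Lambda}.
\]
For $\theta$ close to $1$, Proposition~\ref{compare} thus gives $|K_t-q_t|\le(\theta-1)\Theta_t$, with constants independent of $\theta$. This proves the kernel bounds. It also gives $|\langle\ph,(K_t-S_t)\ph\rangle|\le(\theta-1)\int e_t\ph^2d\sigma$.

The operator $S_t$ is positive semidefinite, by the semigroup property of $p^M$. By Lemma~\ref{eform} and Proposition~\ref{Sform} we can therefore fix $\theta>1$ and $\lambda=1+Ct$ such that $K_t\ge-\frac12$ as an operator and
\[
\mathcal D(\ph):=\langle\ph,(\lambda-K_t)\ph\rangle\ge c\,\EE_t(\ph).
\]
The spectral theorem gives $\|K_t\ph\|^2\le\lambda^2\|\ph\|^2-\frac12\mathcal D(\ph)$ and $\|(\lambda-K_t)\ph\|^2\le C\mathcal D(\ph)$. Expanding the weight, we get $\tilde K=K_t+T+O(t/s)$ in operator norm. Here $T(y,z)=K_t(y,z)(r(z)-r(y))/\sqrt s$ is antisymmetric, with norm $O(\sqrt{t/s})$. Hence
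\[
2\langle K_t\ph,T\ph\rangle=2\langle(K_t-\lambda)\ph,T\ph\rangle\le\tfrac14\mathcal D(\ph)+C\tfrac ts\|\ph\|^2 ,
\]
and the inequality follows. For the last assertion take $r=0$ and $s=1$.
\end{proof}

\subsection{A Fixed Starting Point}

\begin{Proposition}\label{point}
If $x$ is admissible, there is $s_0>0$ with $\sup_{|\PP|\le s_0}\E^xR_\PP^\theta<\infty$.
\end{Proposition}

\begin{proof}
1. \emph{Weights.} Put $r(y)=|y-x|$ and
\[
\rho_s=s^{-l/2}e^{-2r/\sqrt s},\qquad
\alpha(s,s')=\int_s^{s'}\!\!\int u^{-l/2}e^{-r/\sqrt u}\,V\,d\sigma\,du .
\]
The functions $\int_0^1u^{-l/2}e^{-r/\sqrt u}du$ and $\int_0^1p_u(x,\cdot)\,du$ are comparable: near $x$ both have order $1$, $\log(1/r)$ or $r^{2-l}$, for $l=1$, $l=2$ or $l\ge3$. So $\alpha(0,1)<\infty$. From $G_v(y,z)\le Cv^{-l/2}e^{-2|y-z|/\sqrt v}$ and the triangle inequality we get $G_v\rho_s\le C(s+v)^{-l/2}e^{-r/\sqrt{s+v}}$. Therefore
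\begin{equation}\label{source}
\int\rho_se_t\,d\sigma\le C\alpha(s,s+t),\qquad P_se_t(x)\le C\alpha(s,s+t).
\end{equation}
The second inequality also holds for $s=0$.

2. \emph{Truncation.} We shall choose a large $N$, and after it a small $s_0\le\frac12$. Let $|\PP|\le s_0$ and pick $j$ with $t_j\in[s_0,2s_0]$. For $0\le i\le j$ put
\begin{gather*}
\Psi_i=K_{\Delta_{i+1}}\cdots K_{\Delta_n}1,\qquad b_i=P_{t_i}\Psi_i(x),\\
k=N\max(1,b_0,\dots,b_j),\qquad v_i=(\Psi_i-k)_+ .
\end{gather*}
Then $k<\infty$, and $b_0=\E^xR^\theta_\PP$ is the quantity to be bounded. By Chebyshev's inequality and (H1),
\begin{equation}\label{cheb}
\sigma\big(v_i>0,\ r\le R\sqrt{t_i}\big)\le C_R\,t_i^{l/2}/N\qquad(i\ge1,\ R>0).
\end{equation}
Let $I_0=0$. For $1\le i\le j$ write $s=t_{i-1}$, $s'=t_i$, $t=\Delta_i$, $\alpha_i=\alpha(s,s')$ and
\[
I_i=\int\rho_{s'}v_i^2\,d\sigma,\qquad Y_i=P_s\big(|K_t-p_t|\,v_i^2\big)(x),
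\]
where $|K_t-p_t|$ acts as an integral operator. Since $K_t1\le1+e_t$,
\begin{equation}\label{sub}
v_{i-1}\le K_tv_i+ke_t .
\end{equation}
We claim that for large $N$
\begin{equation}\label{step}
I_{i-1}+cY_i\le I_i+Ck^2\alpha_i ,
\end{equation}
with $N,c,C$ independent of $\PP$ and $s_0$. We distinguish two cases by means of a number $\eps\le1$, which is fixed in the first.

3. \emph{Short steps: $t\le\eps s$.} Let $\ph=\rho_s^{1/2}v_i$. By (\ref{sub}) and (\ref{source}), for any $\eta>0$,
\[
I_{i-1}\le\|\tilde K\ph\|^2+\eta\int e_t(\tilde K\ph)^2d\sigma+C_\eta k^2\alpha_i .
\]
The integral is at most $\int e_t\ph^2d\sigma$, because $(\tilde K\ph)^2\le G_t(\ph^2)$. Also $Y_i\le\int e_t\ph^2d\sigma$, because $p_s(x,y)\le C\rho_s(z)e^{2|y-z|/\sqrt t}$. For small $\eta$ and $c$, Lemma~\ref{eform} and Proposition~\ref{Kform} give
\begin{equation}\label{up}
I_{i-1}+cY_i\le(1+C_1t/s)\|\ph\|^2-c_1\EE_t(\ph)+Ck^2\alpha_i .
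\end{equation}
These constants do not depend on $\eps$ or $N$. Fix $R=4C_1+2l$ and $\eps=\min(1,c_1/R)$.

Split $\ph=(\ph-P_{\eps s}\ph)+P_{\eps s}\ph$ on the set $\{v_i>0,\ r\le R\sqrt s\}$. We use (\ref{spec}), (\ref{cheb}) and $\|P_{\eps s}\ph\|_\infty^2\le C(\eps s)^{-l/2}\|\ph\|^2$. For large $N$ this gives
\[
\int_{r\le R\sqrt s}\ph^2d\sigma\le2\eps\tfrac st\,\EE_t(\ph)+\tfrac12\|\ph\|^2 .
\]
Since $t\le s$, we have $\rho_{s'}/\rho_s\ge1+\frac t{2s}(r/\sqrt s-l)$. Consequently
\[
I_i\ge\Big(1-\frac{lt}{2s}\Big)\|\ph\|^2+\frac{Rt}{2s}\int_{r>R\sqrt s}\ph^2d\sigma
\ge(1+C_1t/s)\|\ph\|^2-c_1\EE_t(\ph).
\]
Together with (\ref{up}) this is (\ref{step}).

4. \emph{Long steps: $t>\eps s$.} Here $Y_i\le G_{s'}(v_i^2)(x)\le CI_i$, which settles the case $s=0$. Let $s>0$. As $t$ is comparable to $s'$, we have $K_t(y,z)\le Ce^{2r(y)/\sqrt{s'}}\rho_{s'}(z)$. Thus $(K_tv_i)^2\le CK_t(v_i^2)\le Ce^{2r/\sqrt{s'}}I_i$. Since $s'>(1+\eps)s$, (\ref{sub}) and (\ref{source}) give
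\[
I_{i-1}\le CI_i\int_{\{v_{i-1}>0\}}s^{-l/2}e^{-cr/\sqrt s}\,d\sigma+Ck^2\alpha_i .
\]
The part $r>R'\sqrt s$ of this integral is uniformly small for large $R'$. By (\ref{cheb}) the rest is small for large $N$. So $I_{i-1}\le\frac12I_i+Ck^2\alpha_i$, and (\ref{step}) follows. We now fix $N$.

5. \emph{Summation.} By (\ref{step}), $\sum_{i\le j}Y_i\le CI_j+Ck^2\alpha(0,2s_0)$. From $\Psi_i\le2k+v_i^2/k$ and (\ref{source}) we get
\[
b_{i-1}-b_i=P_s(K_t-P_t)\Psi_i(x)\le Ck\alpha_i+Y_i/k .
\]
Hence $k/N\le1+b_j+CI_j+Ck\,\alpha(0,2s_0)$. Choose $s_0$ with $CN\alpha(0,2s_0)\le\frac12$. Then $k\le2N(1+b_j+CI_j)$. Finally $\|\Psi_j\|\le C$ by Proposition~\ref{Kform}. So $b_j$ and $I_j$ are bounded in terms of $s_0$, independently of $\PP$.
\end{proof}

\section{Limit Densities}\label{limit}

\subsection{Convergence in Probability}

The next statement does not involve $\beta(L)$.

\begin{Proposition}\label{lln}
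Let $L$ be of class $W^{2,2}$ and let $x$ be admissible. Then $R_\PP\to\exp\int_0^1D(\om(u))\,du$ in $\W^x_L$-probability as $|\PP|\to0$.
\end{Proposition}

\begin{proof}
Write $R_\PP=\prod(1+\eta_i)$. Fix $s\in(0,\frac12)$, and let $t_j$ be the first partition time with $t_j\ge s$. For $|\PP|\le s$, Proposition~\ref{compare} gives
\[
\E^x\sum_{i\le j}|\eta_i|\le\sum_{i\le j}P_{t_{i-1}}\kappa_{\Delta_i}(x)\le\kappa_{2s}(x).
\]
This tends to $0$ with $s$, and so does $\E^x\int_0^s|D(\om(u))|\,du$. It therefore suffices to show $\prod_{i>j}(1+\eta_i)\to\exp\int_s^1D(\om(u))\,du$. We may do this under the stationary measure $\E^\sigma$, since on $[s,1]$ the measure $\W^x_L$ has the bounded density $p_s(x,\om(s))$ with respect to it.

Given $\eps>0$, split $V$ into a bounded function and a function of $L^1$-norm at most $\eps$. Split also according to whether $|y-z|\le R\sqrt t$, with $R$ large. By Proposition~\ref{compare} and (H1) there is an $N$ such that, for all $t$,
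\[
|q_t-p_t|\le\tfrac12Nt\,p_t+h_t,\qquad h_t\ge0,\qquad\iint h_t\,d\sigma\,d\sigma\le C\eps t .
\]
Thus $\eta_i'=\eta_i1_{\{|\eta_i|\le N\Delta_i\}}$ satisfies $\E^\sigma\sum|\eta_i-\eta_i'|\le C\eps$ and $\sum(\eta_i')^2\le N^2|\PP|$. In particular $\sum\eta_i^2\to0$ in measure. Subtracting from each $\eta'_i$ its conditional mean given the path up to time $t_{i-1}$, we get martingale differences whose sum has $L^2$-norm $O(N|\PP|^{1/2})$. The conditional mean of $\eta_i$ is $(S_{\Delta_i}1-1)(\om(t_{i-1}))$. As $\eps$ was arbitrary, the second part of Proposition~\ref{compare} yields
\[
\E^\sigma\Big|\sum_{i>j}\eta_i-\sum_{i>j}\Delta_i\,D(\om(t_{i-1}))\Big|\to0 .
\]
The Riemann sums converge in $L^1$ to $\int_s^1D(\om(u))\,du$. This is clear for continuous $D$, and extends to $D\in L^1(\sigma)$ by stationarity. Taking logarithms of the product completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

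By Propositions~\ref{point} and~\ref{lln}, $R_\PP\to\exp\int_0^1D(\om(u))\,du$ in $L^1(\W^x_L)$. Hence $Z_\PP(x)\to Z(x)\in(0,\infty)$, and $R_\PP\W^x_L/Z_\PP(x)\to\mu^x_L$ in total variation. This proves the statement about $\om|_\PP$.

Let $\om$ have the law $R_\PP\W^x_L/Z_\PP(x)$. Let $\om'$ be its interpolation by Brownian bridges in $M$, so that $\om'$ has the law $\mu^x_\PP$. The largest oscillation of $\om$ on a partition interval tends to $0$ in probability. Given $\eps>0$, (H2) and (H3) provide $\eps'>0$ with the following property. A bridge of small duration $t$ between $y,z\in L$ with $d_M(y,z)\le\eps'$ leaves $B_M(y,\eps)$ with probability
\[
1-p^{y,\eps}_t(y,z)/p^M_t(y,z)\le Ce^{-c/t}.
\]
Since $\sum_ie^{-c/\Delta_i}\to0$, the uniform distance between $\om$ and $\om'$ tends to $0$ in probability. So $\mu^x_\PP\to\mu^x_L$ weakly.\qed

\medskip
In the situations of Corollary~\ref{Cor}, the H\"older and Sobolev inequalities give $\beta(L)=0$. If $p>l$, where we may assume $p\ge2$, then $P_t|A|^2\le Ct^{-l/p}$ by (H1). So every point is admissible, and the corollary follows.

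\subsection{Proof of Theorem \ref{T2}}

We begin with (ii). Suppose that $\int Z_\PP\,d\sigma=\langle1,S_t^n1\rangle$, with $t=1/n$, stays bounded along a subsequence. Let $\ph\ge0$ be a $C^1$ function with compact support in a $\delta$-chart and $\|\ph\|=1$. The operator $S_t$ is positive semidefinite and has a positive kernel, so
\[
\langle\ph,S_t\ph\rangle^n\le\langle\ph,S_t^n\ph\rangle\le C\|\ph\|_\infty^2 .
\]
By Lemma~\ref{amb}, $\langle\ph,\Phi_t\ph\rangle\le1+O(t)$. Also $\EE^0_t(\ph)=O(t)$. Proposition~\ref{graph} and Lemma~\ref{korn} now give $(c-C\delta)\EE^0_t(F\ph)\le O(t)$ along the subsequence. For small $\delta$, Fatou's lemma in the Fourier variable shows $F\ph\in W^{1,2}$. Thus $L$ is of class $W^{2,2}$, which proves (ii).

For (i), put $\Lambda_t(U)=\E^\sigma\exp\int_0^tU(\om(s))\,ds$ for $U\in L^1(\sigma)$.

\begin{Lemma}\label{FK}
(a) If $\int U\ph^2d\sigma\le\EE(\ph)+C\|\ph\|^2$ on $C^1(L)$, then $\Lambda_t(U)<\infty$.

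(b) For $\ph\in C^1(L)$ with $\|\ph\|=1$,
\[
t\Big(\int U\ph^2d\sigma-\EE(\ph)\Big)\le\int\ph^2\log\ph^2\,d\sigma+\log\Lambda_t(U).
\]
\end{Lemma}

\begin{proof}
(a) The Feynman--Kac semigroup of $\min(U,N)$ belongs to the form $\EE(\ph)-\int\min(U,N)\ph^2d\sigma$, which has $C^1(L)$ as a core \cite[Section 6.1]{FOT}. So its norm is at most $e^{Ct}$. Let $N\to\infty$.

(b) For bounded $U$ let $u=e^{s(\Delta_L/2+U)}1$. Then
\[
\frac d{ds}\int\ph^2\log u\,d\sigma=\int\Big(U\ph^2+\tfrac12\ph^2|\nabla\log u|^2-\ph\nabla\ph\cdot\nabla\log u\Big)d\sigma ,
\]
which is at least $\int U\ph^2d\sigma-\EE(\ph)$. Integrate over $[0,t]$ and apply Jensen's inequality to $\int\ph^2\log(u/\ph^2)\,d\sigma$. For general $U$, truncate on both sides and remove the lower truncation first.
\end{proof}

In a $\delta$-chart, mollification and integration by parts give, for $\ph$ with compact support,
\[
\int\big(|\nabla^2f|^2-|\Delta f|^2\big)\ph^2dy
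=-\sum_b\int\partial_b(\ph^2)\Big(\sum_a\partial_af\cdot\partial_a\partial_bf-\partial_bf\cdot\Delta f\Big)dy .
\]
The right side is $O(\delta)\int(|\nabla^2f|^2\ph^2+|\nabla\ph|^2)\,dy$. Now $D=\frac18|\bA|^2+\frac18(|\bA|^2-|\bH|^2)+O(1)$. By (\ref{chart}) and a partition of unity, for every $\eps>0$,
\begin{equation}\label{null}
\int D\ph^2d\sigma\ge\big(\tfrac18-\eps\big)\int|A|^2\ph^2d\sigma-\eps\,\EE(\ph)-C_\eps\|\ph\|^2 .
\end{equation}
Hence $\Lambda_t(-\lambda D)<\infty$ for all $\lambda>0$, by Lemma~\ref{FK}(a).

Suppose $Z(x)<\infty$ for an admissible $x$. By the Markov property at time $\frac13$, there is a function $0<h\le1$ with $\E^\sigma[h(\om(0))\exp\int_0^{2/3}D(\om(s))\,ds]<\infty$. For $0<a<1$, H\"older's inequality gives
\[
\E^\sigma\Big[h(\om(0))\,e^{a\int_{1/3}^{2/3}D}\Big]
\le\E^\sigma\Big[h(\om(0))\,e^{\int_0^{2/3}D}\Big]^a\,\Lambda_{1/3}\big(-\tfrac a{1-a}D\big)^{1-a}<\infty .
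\]
Since $P_{1/3}h$ is bounded away from zero, $\Lambda_{1/3}(aD)<\infty$. The Sobolev inequality implies $\int\ph^2\log\ph^2d\sigma\le\eps\,\EE(\ph)+C_\eps$ for $\|\ph\|=1$. So Lemma~\ref{FK}(b) and (\ref{null}) yield
\[
a\big(\tfrac18-\eps\big)\int|A|^2\ph^2d\sigma\le(1+4\eps)\,\EE(\ph)+C_{a,\eps}\|\ph\|^2 .
\]
Letting $a\to1$ and $\eps\to0$ we find $\beta(L)\le1$, a contradiction.

Thus $Z(x)=\infty$. By Proposition~\ref{lln} and Fatou's lemma, $Z_\PP(x)\to\infty$. The event $\{R_\PP\le Z_\PP(x)^{1/2}\}$ depends only on $\om|_\PP$. Its probability under $\W^x_L$ tends to $1$, and its probability under $\mu^x_\PP$ is at most $Z_\PP(x)^{-1/2}$. This proves (i). The last assertion of the theorem is Example (3) below.\qed

\subsection{Examples}\label{ex}

Let $l\ge2$ and let $M=\mathbb T^l\times\mathbb C$ be flat. Let $L$ be the graph of a function which is smooth away from $0$ and, for small $r=|y|$, equals
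\[
f(y)=a(r)\,r^3e^{i/r}.
\]
Assume that $a>0$ is bounded and $r|a'|+r^2|a''|=O(a)$. Then $|\nabla f|=O(ar)$, so $L$ is of class $C^1$. The radial second derivative is $-ar^{-1}e^{i/r}(1+O(r))$, and the remaining entries of the Hessian are $O(a)$. Hence
\[
|A|^2=\frac{a^2}{r^2}(1+O(r)),\qquad D=\frac{a^2}{8r^2}(1+O(r)).
\]
In the following cases $L$ is of class $W^{2,2}$ and every $x\ne0$ is admissible.

\medskip\noindent{\bf (1)} Let $l\ge3$ and let $a$ be constant. The sharp Hardy inequality gives $\beta(L)=a^2/(l-2)^2$. So the limit theorem holds for $a<l-2$ and fails for $a>l-2$. Here $A\in L^p$ for every $p<l$, so the exponent $l$ in Corollary~\ref{Cor} cannot be lowered.

\medskip\noindent{\bf (2)} Let $l=2$ and $a=a_0/\log(1/r)$. The sharp Hardy weight in the plane is $(2r\log r)^{-2}$, so $\beta(L)=a_0^2$. Thus $A\in L^2$ does not suffice for surfaces. For curves it is sufficient by Corollary~\ref{Cor}, and necessary in the sense of Theorem~\ref{T2}(ii).

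\medskip\noindent{\bf (3)} Let $l\ge3$ and $a=(l-2)(1+\log(1/r)^{-1/2})$, so that $\beta(L)=1$. Take $0\ne\chi\in C_c^\infty(1,2)$ and $\ph_k=r^{1-l/2}\chi(k^{-1}\log(1/r))$. In the variable $\log(1/r)$ one computes, for large $k$,
\[
\int D\ph_k^2\,d\sigma-\EE(\ph_k)\ge c\sqrt k,\qquad\|\ph_k\|^2\le Ce^{-2k},\qquad\|\ph_k\|_\infty\le e^{Ck}\|\ph_k\| .
\]
Lemma~\ref{FK}(b) for $\ph_k/\|\ph_k\|$ forces $\Lambda_{1/2}(D)=\infty$. Since $D$ is bounded below and $p_{1/2}\ge c>0$, we get $Z(x)=\infty$ for every admissible $x$. The other conclusions of Theorem~\ref{T2}(i) follow from this as before.

\section{Conclusion}

For a closed $C^1$ submanifold, the pinning construction is governed by the Hardy inequality (\ref{hardy}). For $\beta(L)<1$ it converges to the Feynman--Kac measure with potential $D$, along arbitrary partitions and from every admissible point. For $\beta(L)>1$ that measure does not exist. The strict inequality in Theorem~\ref{T1} cannot be relaxed.

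We have not classified the individual submanifolds with $\beta(L)=1$, nor treated inadmissible starting points. Theorem~\ref{T2} also leaves open whether, above the threshold, the normalized laws have a weak limit of another form.

The proof rests on a) the pointwise comparison of $q_t$ with the heat kernel of $L$, b) the formula for the quadratic form on a $C^1$ graph, which produces the sharp constant, and c) a weighted energy estimate that carries the $L^2$ bound to a single starting point.

\begin{thebibliography}{99}
\bibitem{BG} P. Baras and J. A. Goldstein, The heat equation with a singular potential, \emph{Trans. Amer. Math. Soc.} 284 (1984), 121--139.
\bibitem{CM} X. Cabr\'e and Y. Martel, Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier, \emph{C. R. Acad. Sci. Paris S\'er. I} 329 (1999), 973--978.
\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
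\bibitem{FNV} M. Frazier, F. Nazarov and I. Verbitsky, Global estimates for kernels of Neumann series and Green's functions, arXiv:1403.3945.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.
\bibitem{Hsu2} E. P. Hsu, On the principle of not feeling the boundary for diffusion processes, \emph{J. London Math. Soc.} 51 (1995), 373--382.
\bibitem{Hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.
\bibitem{KS} D. Krej\v ci\v r\'ik and H. \v Sediv\'akov\'a, The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions, arXiv:1203.1189.
\bibitem{LL} J.-M. Liou and C.-C. Lu, Asymptotic expansion of the Gaussian integral operators on Riemannian submanifolds of $\R^n$, arXiv:2506.13238.
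\bibitem{NW} V. Nobis and O. Wittich, A convergence result for Dirichlet semigroups on tubular neighbourhoods and the marginals of conditional Brownian motion, arXiv:1908.01385.
\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, \emph{J. Differential Geom.} 36 (1992), 417--450.
\bibitem{Sid} N. A. Sidorova, The Smolyanov surface measure on trajectories in a Riemannian manifold, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 7 (2004), 461--471.
\bibitem{SSWW} N. A. Sidorova, O. G. Smolyanov, H. v. Weizs\"acker and O. Wittich, The surface limit of Brownian motion in tubular neighborhoods of an embedded Riemannian manifold, \emph{J. Funct. Anal.} 206 (2004), 391--413.
\bibitem{SWW} O. G. Smolyanov, H. v. Weizs\"acker and O. Wittich, Chernoff's theorem and discrete time approximations of Brownian motion on manifolds, \emph{Potential Anal.} 26 (2007), 1--29; arXiv:math/0409155.
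\bibitem{W} O. Wittich, A sub-Gaussian estimate for Dirichlet heat kernels on tubular neighbourhoods and tightness of conditional Brownian motion, arXiv:1908.01387.
\end{thebibliography}

\end{document}
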